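\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The sharp entropy inequality implies\\ the sharp $L^p$-Moser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq2$ and $1<p\leq2$. We prove that if a Riemannian manifold, a metric measure space or (for $p=2$) a Dirichlet space satisfies the $n$-dimensional $L^p$-entropy inequality with $K$ times the best Euclidean constant, then it satisfies the Moser inequality
\[
\int|u|^{\frac{p(n+p)}{n}}\,d\mu\leq K\,A(p,n)\int|\nabla u|^p\,d\mu\,\left(\int|u|^p\,d\mu\right)^{\frac pn},
\]
where $A(p,n)$ is the best Euclidean constant. The same holds for every subcritical Gagliardo--Nirenberg inequality with lower norm $L^p$, although neither the constants nor the extremals of these inequalities are known in closed form. No assumption on curvature, volume or isoperimetry is made. The proof rests on a log-concave Gaussian decomposition of the Euclidean ground state. We deduce a formula linking the second best constants on compact manifolds, and sharp Moser inequalities on submanifolds of any codimension, along the Ricci flow and on Ricci shrinkers.
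\end{abstract}

\section{Introduction}

Let $n\geq2$, $1<p\leq2$ and $p'=\frac p{p-1}$. Put $p^*=\frac{np}{n-p}$ if $p<n$ and $p^*=\infty$ if $p=n$. For $p<r<p^*$ let $\theta=n(\frac1p-\frac1r)\in(0,1)$, and let $A_r$ be the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{gne}
\|u\|_r^{\frac p\theta}\leq A_r\,\|\nabla u\|_p^p\,\|u\|_p^{\frac{p(1-\theta)}\theta},\qquad u\in W^{1,p}(\R^n).
\end{equation}
The choice $r=\frac{p(n+p)}n$ gives the \emph{Moser inequality} \cite{Mo,Be}, and then $A_r$ is denoted by $A(p,n)$. For $p=2$ the extremals of (\ref{gne}) are the ground states of the nonlinear Schr\"odinger equation, and $A(2,n)$ determines the critical mass for blow-up \cite{We}. No formula is known for these extremals or for $A_r$.

The \emph{entropy inequality} is, in contrast, explicit. It reads
\begin{equation}\label{ente}
\int_{\R^n}|u|^p\ln|u|^p\,dx\leq\frac np\ln\left(L\,\|\nabla u\|_p^p\right),\qquad\|u\|_p=1,
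\end{equation}
and with the best constant $L=L(p,n)$ it is an equality for the normalized Gaussians $c\,e^{-s|x|^{p'}}$, $s>0$ \cite{DD2,Ge}. In particular $L(2,n)=\frac2{\pi en}$.

Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS} showed that inequalities of these types imply one another in very general spaces, at the price of worse constants. Alves and Ceccon \cite{AC} proved the optimal Moser inequality on compact manifolds and passed from it to an entropy inequality by Jensen's inequality. This produces the constant $A(p,n)$, which is larger than $L$. Sharp constants have therefore been obtained one inequality at a time, by blow-up analysis \cite{Bro,CM1,CM2,AC}, or by symmetrization from a sharp isoperimetric inequality. Yet a sharp entropy inequality is often available when a sharp isoperimetric inequality is not, as in the works of Perelman \cite{Pe}, Li and Wang \cite{LW} and Brendle \cite{Br2}. It is known to give optimal heat kernel bounds \cite{BCL}, but the Sobolev-type inequalities drawn from it, for instance in \cite{Ye,LW}, carry non-sharp constants.

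The purpose of this paper is to show that nothing need be lost in passing from the entropy inequality to (\ref{gne}).

We describe the setting. Let $(X,\mu)$ be a $\sigma$-finite measure space. Call a function $f\in C^1([0,\infty))$ \emph{admissible} if $f(0)=0$ and $f'\geq0$. Let $\D$ be a set of bounded nonnegative functions in $L^p(\mu)$ such that $f(u)\in\D$ for all $u\in\D$ and all admissible $f$. A map $\E:\D\to[0,\infty)$ is a \emph{$p$-energy} if $\E(\lambda u)=\lambda^p\E(u)$ for $\lambda\geq0$ and the following contraction property holds. Whenever $(f_s)_{s>0}$ are admissible, $f_s'(v)$ is continuous in $(s,v)$ and $\int_0^\infty f_s'(v)^p\,ds\leq1$ for all $v$, the function $s\mapsto\E(f_s(u))$ is measurable and
\begin{equation}\label{contr}
\int_0^\infty\E(f_s(u))\,ds\leq\E(u).
\end{equation}
By Minkowski's inequality such a family satisfies $\int_0^\infty|f_s(v)-f_s(w)|^p\,ds\leq|v-w|^p$, and in particular $\int_0^\infty f_s(v)^p\,ds\leq v^p$. With the chain rule, this gives the following examples.

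\begin{itemize}
\item $\E(u)=\int(|\nabla u|^p+b\,u^p)\,d\mu$, with $b\geq0$ locally integrable, on a Riemannian manifold or a metric measure space. Here $\D$ consists of the nonnegative Lipschitz functions with compact support, and $|\nabla u|$ is the local Lipschitz constant.
\item $\E(u)=(\|\nabla u\|_p^\tau+b\|u\|_p^\tau)^{p/\tau}$, with constants $b\geq0$ and $1\leq\tau\leq p$. This is a concave, nondecreasing, $1$-homogeneous function of $(\|\nabla u\|_p^p,\|u\|_p^p)$, so Jensen's inequality applies.
\item For $p=2$, any symmetric Dirichlet form, local or not. Indeed (\ref{contr}) holds for the forms $\frac1t\langle u-P_tu,u\rangle$, which increase to $\E(u)$ as $t\downarrow0$.
\end{itemize}

For $K>0$ consider the inequalities
\begin{gather}
\int_Xu^p\ln u^p\,d\mu\leq\frac np\ln\big(KL\,\E(u)\big)\quad\text{for all }u\in\D\text{ with }\|u\|_p=1,\tag{$Ent(K)$}\\
\|u\|_r^{\frac p\theta}\leq KA_r\,\E(u)\,\|u\|_p^{\frac{p(1-\theta)}\theta}\quad\text{for all }u\in\D.\tag{$GN_r(K)$}
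\end{gather}
In $\R^n$ both are optimal for $K=1$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$, $1<p\leq2$, and let $\E$ be a $p$-energy. If $Ent(K)$ holds, then $GN_r(K)$ holds for every $r\in(p,p^*)$. In particular,
\[
\int_Xu^{\frac{p(n+p)}n}\,d\mu\leq K\,A(p,n)\,\E(u)\left(\int_Xu^p\,d\mu\right)^{\frac pn}\quad\text{for all }u\in\D.
\]
Conversely, if $GN_r(K)$ holds along a sequence $r\downarrow p$, then $Ent(K)$ holds.
\end{theorem}

The sharp entropy inequality is thus equivalent to the whole family of sharp inequalities (\ref{gne}). It is strictly stronger than each single one. To see this, let $X$ be a point of mass one and $\E(u)=u^p$. Then $Ent(K)$ means $KL\geq1$ and $GN_r(K)$ means $KA_r\geq1$, while $A_r>L$.

In place of a formula for the extremals of (\ref{gne}), we use the following description of them.

\begin{theorem}\label{ground}
Let $n\geq2$, $1<p\leq2$ and $p<r<p^*$. Inequality (\ref{gne}) has a positive decreasing extremal $Q(x)=y(|x|^{p'}/p')$ with these properties.

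(a) There are $t_0>0$ and a positive measure $U$ on $[t_0,\infty)$, with $U(\{t_0\})=\frac p{r-p}$, such that
\[
-\frac{y'(t)}{y(t)}=\int\frac{dU(x)}{t+x}.
\]

(b) There is a smooth positive function $m$ on $(0,\infty)$ such that
\[
|y'(t)|^p=\int_0^\infty e^{-st}m(s)\,ds\qquad\text{and}\qquad s^{1-n}m(s)\ \text{ is log-concave}.
\]
\end{theorem}

By the uniqueness theorems of Kwong \cite{Kw} and Serrin and Tang \cite{ST}, which we do not use, $Q$ is the usual ground state up to scaling.

We turn to the consequences. Let $(M,g)$ be a compact Riemannian $n$-manifold without boundary and let $1\leq\tau\leq p$. Denote by $b_{ent}$ and $b(r)$ the least constants $b$ for which the energy $(\|\nabla_gu\|_p^\tau+b\|u\|_p^\tau)^{p/\tau}$ satisfies $Ent(1)$ and $GN_r(1)$, respectively. The second optimal Moser constant of \cite{AC} is $B_{opt}=A(p,n)^{\tau/p}\,b\big(\frac{p(n+p)}n\big)$.

\begin{theorem}\label{compact}
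For $1<p\leq2$ and $1\leq\tau\leq p$,
\[
b_{ent}=\sup_{p<r<p^*}b(r)=\lim_{r\downarrow p}b(r)<\infty.
\]
If $p=\tau=2$ and $M$ is isometrically embedded in some $\R^N$ with mean curvature vector $H$, then $B_{opt}\leq\frac14A(2,n)\max_M|H|^2$.
\end{theorem}

Here $H$ is the trace of the second fundamental form. For $p\leq2$, Theorem \ref{compact} derives the optimal Moser inequality of \cite{AC} from the entropy inequality, with a normalized second constant that is bounded uniformly in $r$.

In the next statement $R$ is the scalar curvature and $\nu(g)$ is Perelman's entropy, whose definition is recalled in Section \ref{cons}.

\begin{theorem}\label{geom}
Let $p=2$, $n\geq2$ and $2<r<2^*$.

(a) If $\Sigma$ is an $n$-dimensional submanifold of $\R^N$, of any codimension, then for all $u\in C_0^\infty(\Sigma)$
\[
\|u\|_r^{\frac2\theta}\leq A_r\int_\Sigma\Big(|\nabla u|^2+\frac{|H|^2}4u^2\Big)dv\ \|u\|_2^{\frac{2(1-\theta)}\theta}.
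\]
The constant $A_r$ is optimal on every $\Sigma$.

(b) If $(M,g)$ is an $n$-manifold with $\nu(g)>-\infty$, then for all $u\in C_0^\infty(M)$
\[
\|u\|_r^{\frac2\theta}\leq e^{-\frac{2\nu(g)}n}A_r\int_M\Big(|\nabla_gu|^2+\frac{R_+}4u^2\Big)dv_g\ \|u\|_2^{\frac{2(1-\theta)}\theta}.
\]
If $R\geq0$, no smaller factor than $e^{-2\nu(g)/n}$ works for all $r$. Along a Ricci flow on a closed manifold one may replace $\nu(g(t))$ by $\nu(g(0))$. On a complete gradient Ricci shrinker, $\nu(g)$ is the entropy of the soliton.
\end{theorem}

For minimal submanifolds, (a) follows by symmetrization wherever the sharp isoperimetric inequality is known. This covers codimension at most two \cite{Br1}, codimension at most four by work of Han and Xu (see the accounts in \cite{CaMe,XZ}), and $n=2$ \cite{LWZ}. In arbitrary dimension and codimension, the closest results are the sharp Sobolev inequalities of Case and Mengesha \cite{CaMe} and of Xu and Zhu \cite{XZ}. The latter paper also obtains a discrete subfamily of the Del Pino--Dolbeault inequalities. All of these have explicit Euclidean extremals, and they do not give the constants $A_r$.

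Several ideas below come from elsewhere. Applying one inequality to many functions of $u$ and summing is the method of \cite{BCLS}. Our last step is a one-dimensional mass transport in the spirit of \cite{CNV} and of the Brunn--Minkowski approach of \cite{BL}. Gaussian mixtures of the explicit Aubin--Talenti profile are used in \cite{XZ}, and complete monotonicity arguments for the planar cubic equation appear in \cite{Pl}. Property (a) of Theorem \ref{ground} places $y$ in Thorin's class of generalized gamma convolutions \cite{Bo}, and log-concavity is proved by a sliding argument as in \cite{BN}.

The hypothesis $p\leq2$ is used in the proof of Theorem \ref{ground}. We do not know whether Theorem \ref{main} holds for $p>2$.

\section{Proof of Theorems \ref{main} and \ref{ground}}

We fix $r\in(p,p^*)$. The proof has four steps.

- In Section \ref{s1} we rewrite the Euler--Lagrange equation as a fixed point problem for holomorphic functions, and solve it.

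- In Section \ref{s2} we show that the fixed point is a ground state in dimension $n$.

- In Section \ref{s3} we decompose it into Gaussians and prove log-concavity.

- In Section \ref{s4} we apply the entropy inequality to each Gaussian and sum.

\subsection{The Euler--Lagrange equation in the complex plane}\label{s1}

Write $Q(x)=y(t)$ with $t=|x|^{p'}/p'$, and let $z=-y'$. In dimension $k$, the equation $-\mathrm{div}(|\nabla Q|^{p-2}\nabla Q)+\omega Q^{p-1}=Q^{r-1}$ becomes
\begin{equation}\label{ode}
kz^{p-1}+p't\,(z^{p-1})'=y^{r-1}-\omega y^{p-1}.
\end{equation}
We shall construct $a=z/y$, treating $k\in[1,n]$ as a real unknown for the moment.

For $\delta>0$ let $\Omega_\delta=\mathbb C\setminus(-\infty,-\delta]$. Let $\St_\delta$ be the set of holomorphic functions on $\Omega_\delta$ that are positive on $(-\delta,\infty)$ and have nonpositive imaginary part in the upper half-plane. By the Stieltjes representation theorem \cite[Chapter 7]{SSV}, these are exactly the nonzero functions
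\begin{equation}\label{rep}
f(t)=f(\infty)+\int_{[\delta,\infty)}\frac{dU(x)}{t+x},\qquad f(\infty)\geq0,\quad U\geq0.
\end{equation}
Such an $f$ is nonincreasing on $(-\delta,\infty)$, and (\ref{rep}) gives
\begin{equation}\label{arg}
-\arg(t+\delta)\leq\arg f(t)\leq0\qquad\text{if }\mathrm{Im}\,t>0,
\end{equation}
\begin{equation}\label{bounds}
\frac{\cos(\phi/2)\,f(0)}{1+|t|/\delta}\leq|f(t)|\leq f(0)\sup_{x\geq\delta}\frac x{|t+x|}\qquad\text{if }|\arg(t+\delta)|\leq\phi<\pi.
\end{equation}
Define
\[
\V=\{f^{p-1}:\ f\in\St_\delta,\ f(0)=1\}.
\]
By (\ref{bounds}) and Montel's theorem, $\V$ is compact for locally uniform convergence. It consists of the holomorphic functions on $\Omega_\delta$ that equal $1$ at $0$, are positive on $(-\delta,\infty)$, and map the upper half-plane into the sector $\{-(p-1)\pi\leq\arg\leq0\}$. Since $p\leq2$ this sector is convex, and so is $\V$.

\begin{lemma}\label{ric}
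If $\delta=\delta(n,p,r)$ is small enough, then for all $V\in\V$ and $k\in[1,n]$ the equation
\begin{equation}\label{R}
p't\beta'+k\beta+(r-p)\,t\beta^{p'}=kV,\qquad\beta(0)=1,
\end{equation}
has a unique holomorphic solution near $0$. This solution extends to an element of $\V$, which depends continuously on $(V,k)$.
\end{lemma}

\begin{proof}
Near $0$, equation (\ref{R}) is equivalent to
\begin{equation}\label{Rint}
\beta(t)=\frac1{p'}\int_0^1x^{\frac k{p'}-1}\Big(kV(xt)-(r-p)\,xt\,\beta(xt)^{p'}\Big)dx.
\end{equation}
The contraction principle gives a unique solution on a small disc. Since $\Omega_\delta$ is star-shaped, it suffices to continue $\ln\beta$ along each segment from $0$ in $\Omega_\delta$ and to control $\arg\beta$. Put $a=\beta^{1/(p-1)}$.

Consider first a ray $t=se^{i\phi}$ with $0<\phi<\pi$. On it, $-(p-1)\phi\leq\arg V\leq0$ by (\ref{arg}), and
\[
p's\,\frac d{ds}\arg\beta=k\,\mathrm{Im}\frac V\beta-(r-p)\,\mathrm{Im}(ta).
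\]
If $\arg\beta$ is slightly larger than $0$, then $\mathrm{Im}(V/\beta)<0<\mathrm{Im}(ta)$, so $\arg\beta$ decreases. If $\arg\beta$ is slightly smaller than $-(p-1)\phi$, both signs are reversed and $\arg\beta$ increases. As long as the solution exists, we therefore have
\begin{equation}\label{sector}
-(p-1)\phi\leq\arg\beta\leq0.
\end{equation}
This also holds for $\phi=0$, when $\beta$ is real.

Let now $0\leq\phi<\pi$, and let $s$ range over a compact subinterval of $(0,\infty)$. By (\ref{sector}), the quantity $\mathrm{Re}(e^{i(p-1)\phi/2}\beta)$ is comparable to $|\beta|$. It increases when $|\beta|$ is small, because $p's\,d\beta/ds=kV+O(|\beta|)$ and $V$ is nonzero and lies in the same sector. Hence $\beta$ stays away from $0$. Next, $w=1/a$ satisfies $0\leq\arg w\leq\phi$ and
\[
ptw'=(r-p)t+kw-kVw^p.
\]
So $\mathrm{Re}(e^{-i\phi/2}w)$ is comparable to $|w|$ and increases when $|w|$ is small. Hence $\beta$ stays bounded, and the solution exists on the whole ray. The lower half-plane follows by conjugation.

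It remains to treat $t=-s$ with $0<s<\delta$. There $1\leq V(-s)\leq(1-s/\delta)^{-1}$ by (\ref{bounds}). With $\ell(\xi)=1-\ln(1-\xi)$, equation (\ref{Rint}) yields, as long as the real solution exists,
\[
1\leq\beta(-s)\leq C\ell(s/\delta)+\frac{r-p}{p'}\int_0^s\beta(-x)^{p'}dx,\qquad C=C(n,p)\geq1.
\]
Choose $\delta$ so that $\frac{r-p}{p'}\,\delta\,(2C)^{p'}\int_0^1\ell^{p'}<C$. A continuity argument gives $\beta(-s)<2C\ell(s/\delta)$, so the solution exists for all $s<\delta$.

Thus $\beta\in\V$. Continuous dependence follows from uniqueness and the compactness of $\V$.
\end{proof}

We fix this $\delta$. Given $\beta\in\V$ and $a=\beta^{1/(p-1)}\in\St_\delta$, define for real $t>-\delta$
\begin{equation}\label{I}
I(t)=\int_t^\infty a(x)^p\exp\Big(-p\int_t^xa\Big)dx.
\end{equation}

\begin{lemma}\label{flow}
We have $0<I\leq\beta/p$ on $(-\delta,\infty)$. The function $I$ extends holomorphically to $\Omega_\delta$, depends continuously on $\beta$, and satisfies $I/I(0)\in\V$.
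\end{lemma}

\begin{proof}
Let $\Phi_\sigma$ be the flow of $\dot t=1/a(t)$. Along a trajectory in the upper half-plane, (\ref{arg}) shows that $\mathrm{Im}\,t$ does not decrease and $\arg(t+\delta)$ does not increase. By (\ref{bounds}) the speed is then $O(1+|t|)$. So $\Phi_\sigma$ is defined for all $\sigma\geq0$. It is a holomorphic self-map of $\Omega_\delta$ that preserves the upper half-plane and the interval $(-\delta,\infty)$. On this interval, trajectories increase to $+\infty$, and the substitution $x=\Phi_\sigma(t)$ gives
\[
I(t)=\int_0^\infty e^{-p\sigma}\beta(\Phi_\sigma(t))\,d\sigma.
\]
We have $a\circ\Phi_\sigma\in\St_\delta$ and $a(\Phi_\sigma(0))\leq1$. By (\ref{bounds}), the functions $\beta\circ\Phi_\sigma$ are locally bounded on $\Omega_\delta$, uniformly in $\sigma$ and $\beta$. Each is a positive multiple of an element of $\V$. The assertions follow from the monotonicity of $\beta$, the convexity of $\V$ and dominated convergence.
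\end{proof}

Given $(V,k)\in\V\times[1,n]$, take $\beta$ from Lemma \ref{ric} and $I$ from (\ref{I}). Let $\hat k$ be the largest number in $[1,n]$ for which $\hat c=\hat k-r(\hat k-1)I(0)\geq0$, that is,
\[
\frac1{\hat k}=\max\Big\{\frac1n,\ 1-\frac1{rI(0)}\Big\}.
\]
Define $\hat V$ by $\hat k\hat V=\hat c+r(\hat k-1)I$. This is a convex combination of $1$ and $I/I(0)$, so $\hat V\in\V$. The map $(V,k)\mapsto(\hat V,\hat k)$ is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

At the fixed point put $h=(k-1)I$ and $\omega=p\hat c/(r-p)$. We have found $k\in(1,n]$, $\omega\geq0$ and $a\in\St_\delta$, with $a(0)=1$, such that $\beta=a^{p-1}$ satisfies
\begin{equation}\label{sys}
p't\beta'+k\beta+(r-p)\,ta^p=\frac{(r-p)\,\omega}p+rh,\qquad h'=pah-(k-1)a^p.
\end{equation}
Moreover, $k=n$ if $\omega>0$.

\subsection{The ground state and its first pole}\label{s2}

Set
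\begin{equation}\label{W}
W=r\Big(h+\frac\omega p-ta^p\Big).
\end{equation}
Since $(a^p)'=p'a\beta'$, the system (\ref{sys}) gives
\[
W'=ra\,(ph-k\beta-p't\beta')=-(r-p)\,aW,
\]
and $W(0)>0$. Hence $W>0$ on $(-\delta,\infty)$, and $y=W^{1/(r-p)}$ satisfies $z:=-y'=ay$. Multiplying (\ref{W}) by $y^p/r$ and using (\ref{I}), we get
\begin{equation}\label{energy}
tz^p+\frac{y^r}r-\omega\frac{y^p}p=(k-1)\int_t^\infty z^p.
\end{equation}
Differentiating this identity gives (\ref{ode}).

Since $W>0$ and $h$ is bounded on $[0,\infty)$, so is $ta^p$. Thus $a(\infty)=0$ and $a(t)=\int\frac{dU(x)}{t+x}$. Let $t_0\geq\delta$ be the least point of the support of $U$. Then $a\in\St_{t_0}$, and by analyticity the preceding identities hold on $(-t_0,\infty)$. So does the bound $0<h\leq(k-1)a^{p-1}/p$. We claim that
\begin{equation}\label{atom}
U(\{t_0\})=\gamma:=\frac p{r-p}.
\end{equation}

Suppose that $a$ stays bounded as $t\downarrow-t_0$. Then $y$ and $z$ have finite positive limits, and (\ref{ode}) continues them analytically across $-t_0$. By the Stieltjes inversion formula, $U$ then has no mass near $t_0$, which is false. So $a\to\infty$ as $t\downarrow-t_0$. Now (\ref{W}) gives $W/a^p\to rt_0$, and consequently
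\[
W^{-1/p}\to0,\qquad(W^{-1/p})'=\frac1\gamma\,aW^{-1/p}\to\frac1\gamma(rt_0)^{-1/p}.
\]
It follows that $a\sim\gamma/(t+t_0)$, which is (\ref{atom}).

We now use $r<p^*$ to show that $\omega>0$. If $\omega=0$, then (\ref{ode}) says that $t^{k/p'}z^{p-1}$ is increasing for $t>0$. So for $t\geq1$ we have $z\geq ct^{-k/p}$, and $y(t)\geq\int_t^{2t}z\geq c't^{1-k/p}$, with $c,c'>0$. On the other hand, $a\geq\gamma/(t+t_0)$ gives $y\leq Ct^{-\gamma}$. Hence $k/p\geq1+\gamma$, that is, $k(\frac1p-\frac1r)\geq1$. This contradicts $k\leq n$ and $\theta<1$.

Therefore $\omega>0$ and $k=n$. As $t\to\infty$ we have $W\to0$ and $h\to0$, so
\begin{equation}\label{asym}
ta^p\to\frac\omega p.
\end{equation}
We record four consequences.
\begin{itemize}
\item The measure $U$ has infinite total mass.
\item Both $\ln y$ and $\ln z$ are $o(t)$ as $t\to\infty$.
\item By (\ref{atom}), $y$ is a decreasing diffeomorphism from $(-t_0,\infty)$ onto $(0,\infty)$.
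\item The function $Q(x)=y(|x|^{p'}/p')$ is $C^1$, decays exponentially together with its gradient, and solves the Euler--Lagrange equation in $\R^n$.
\end{itemize}
Testing that equation with $Q$ gives
\begin{equation}\label{neh}
\|\nabla Q\|_p^p+\omega\|Q\|_p^p=\|Q\|_r^r.
\end{equation}

\subsection{Gaussian decomposition and log-concavity}\label{s3}

We use the following standard facts on completely monotone (c.m.) functions on $(-t_0,\infty)$; see \cite{SSV}.
\begin{itemize}
\item They are the Laplace transforms of positive measures on $[0,\infty)$, and they are stable under sums and products.
\item If $f>0$ and $-f'/f$ is c.m., then $f$ is c.m.
\item If $f\in\St_{t_0}$, then each of $G=1/f$ and $G=(t+t_0)f$ is a complete Bernstein function of $t+t_0$. In particular $G'$ and $1/G$ are c.m., and so is $G'/G$.
\end{itemize}
Thus $a$, $a-\frac\gamma{t+t_0}$, $-a'/a$ and $\frac1{t+t_0}+a'/a$ are all c.m.

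Since $-y'/y=a$ and $-z'/z=a-a'/a$, the functions $y^p$, $y^r$ and $z^p$ are c.m. For real $t>-t_0$ and $\eta\in\R$ we have $|a(t+i\eta)|\leq a(t)$ and
\[
|y(t+i\eta)|=y(t)\exp\Big(-\frac12\int\ln\Big(1+\frac{\eta^2}{(t+x)^2}\Big)dU(x)\Big).
\]
Because $U$ has infinite mass, this decays faster than any power of $\eta$. By Fourier inversion,
\[
y^p=\int_0^\infty e^{-st}m_p(s)\,ds,\qquad y^r=\int_0^\infty e^{-st}m_r(s)\,ds,\qquad z^p=\int_0^\infty e^{-st}m(s)\,ds
\]
for $t>-t_0$. The densities are nonnegative and smooth on $\R$, vanish on $(-\infty,0]$, and decay exponentially with all their derivatives.

The density $m$ is positive on $(0,\infty)$. Indeed, $F=(t+t_0)^{p\gamma}z^p$ is c.m., because $-F'/F$ is. Since $\ln F=o(t)$, the measure representing $F$ has $0$ in its support. Finally, $m$ is the convolution of this measure with $s^{p\gamma-1}e^{-t_0s}/\Gamma(p\gamma)$.

Define $\Lambda(s)=-\ln(s^{1-n}m(s))$. Inverting the Laplace transform in (\ref{energy}) gives $m'+m_r/r-\omega m_p/p=(n-1)m/s$, that is,
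\begin{equation}\label{Lam}
\Lambda'=\frac{n-1}s-\frac{m'}m=\frac{m_r}{rm}-\frac{\omega m_p}{pm}.
\end{equation}

\begin{lemma}\label{convex}
The function $\Lambda$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
We first express $m_r$ and $m_p$ through $m$. The quotient $\Theta=y^r/z^p=W/a^p$ is c.m., since $(r-p)\gamma=p$ gives
\[
-\frac{\Theta'}\Theta=(r-p)\Big(a-\frac\gamma{t+t_0}\Big)+p\Big(\frac1{t+t_0}+\frac{a'}a\Big).
\]
Hence $m_r(s)=\int m(s-x)\,\Pi_1(dx)$ for a finite positive measure $\Pi_1$ on $[0,\infty)$.

Next, $\beta=a^{p-1}\in\St_{t_0}$ because $p\leq2$. So $1/\beta$ is a Bernstein function, and it is $o(t)$ by (\ref{asym}). By the L\'evy--Khintchine formula,
\[
\frac1{\beta(t)}=1+\int_{(0,\infty)}(1-e^{-tx})\,\Pi_2(dx)\qquad(t\geq0),
\]
where $\Pi_2\geq0$ and $\int\min\{1,x\}\,\Pi_2(dx)<\infty$. The identity $-(y^p)'/p=z^p/\beta$ then gives
\[
\frac{s\,m_p(s)}p=m(s)+\int\big(m(s)-m(s-x)\big)\,\Pi_2(dx).
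\]
With $q_s(x)=m(s-x)/m(s)$, formula (\ref{Lam}) becomes
\[
\Lambda'(s)=\frac1r\int q_s\,d\Pi_1-\frac\omega s\Big(1+\int(1-q_s)\,d\Pi_2\Big).
\]
The last bracket equals $sm_p/(pm)$, so it is nonnegative. We conclude that
\begin{equation}\label{mono}
s_1<s_2\ \text{ and }\ q_{s_1}\leq q_{s_2}\text{ on }[0,\infty)\quad\Longrightarrow\quad\Lambda'(s_1)\leq\Lambda'(s_2).
\end{equation}

Fix $\varepsilon>0$ and let $P(s)=m(s+\varepsilon)/m(s)$ for $s>0$. Then $P(s)\to\infty$ as $s\to0$. If $P\geq P(s_1)$ on $(0,s_1]$, then $q_{s_1}\leq q_{s_1+\varepsilon}$; note that $q_{s_1}(x)=0$ for $x\geq s_1$.

Suppose that $P$ fails to be nonincreasing. Then, for some $\bar s$, its minimum over $(0,\bar s]$ is attained at an interior point $s_1$, where $P'(s_1)=0$. By (\ref{mono}), $\Lambda'(s_1)\leq\Lambda'(s_1+\varepsilon)$. Since $m'/m=(n-1)/s-\Lambda'$ and $n>1$, this gives $P'(s_1)<0$, a contradiction.

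So $P$ is nonincreasing for every $\varepsilon$. The hypothesis of (\ref{mono}) therefore holds for all $s_1<s_2$, and $\Lambda'$ is nondecreasing.
\end{proof}

This proves (a) and (b) of Theorem \ref{ground}. That $Q$ is an extremal will come out of the next step.

\subsection{The final argument}\label{s4}

Assume $Ent(K)$. Replacing $\E$ by $K\E$, we may take $K=1$. Put
\[
J(u)=\frac1p\E(u)+\frac\omega p\|u\|_p^p-\frac1r\|u\|_r^r,
\]
and fix a nonzero $u\in\D$.

\medskip
\noindent\emph{A lower bound for $J$.} Let $\chi:(0,\infty)\to(-t_0,\infty)$ be the inverse of $y$, and let $\xi=\chi(u)$. Integrals involving $\xi$ are taken over $\{u>0\}$. For $s>0$ define $g_s(v)=e^{-s\chi(v)/p}$ and $g_s(0)=0$. Then
\[
g_s'(v)=\frac sp\,\frac{e^{-s\chi(v)/p}}{z(\chi(v))}.
\]
Since $\ln z=o(t)$, this tends to $0$ as $v\to0$, locally uniformly in $s$. So $g_s$ is admissible. By the definition of $m$, the functions $f_s=\frac ps\,m(s)^{1/p}g_s$ satisfy $\int_0^\infty f_s'(v)^p\,ds=1$ for all $v>0$. Thus (\ref{contr}) gives
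\begin{equation}\label{mix}
\E(u)\geq\int_0^\infty\Big(\frac ps\Big)^p\E(g_s(u))\,m(s)\,ds.
\end{equation}

Let $Z(s)=\|g_s(u)\|_p^p=\int e^{-s\xi}d\mu$. This is finite for all $s>0$, and hence smooth. Applied to $Z^{-1/p}g_s(u)$, the entropy inequality says that
\begin{equation}\label{entZ}
\E(g_s(u))\geq\frac ZL\exp\Big(\frac pn\Big(\frac{sZ'}Z-\ln Z\Big)\Big).
\end{equation}
In the model case $X=\R^n$, $u=Q$, we have $\xi=|x|^{p'}/p'$, and $g_s(Q)$ is a Gaussian. There (\ref{mix}) and (\ref{entZ}) are equalities, the function $Z$ is $Z_0(s)=Z_0(1)s^{-n/p'}$, and
\[
\|\nabla g_s(Q)\|_p^p=\Big(\frac sp\Big)^p\int_{\R^n}p'\xi\,e^{-s\xi}dx=\Big(\frac sp\Big)^p\frac ns\,Z_0(s).
\]
We use this equality to eliminate $L$ from (\ref{entZ}). Set
\[
d=\frac np,\qquad\zeta=\ln\frac Z{Z_0},\qquad\rho=mZ,\qquad\rho_0=mZ_0=Z_0(1)\,s^{d-1}e^{-\Lambda}.
\]
Then (\ref{mix}) and (\ref{entZ}) yield
\[
\E(u)\geq n\int_0^\infty\frac\rho s\,e^{(s\zeta'-\zeta)/d}\,ds.
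\]
By (\ref{Lam}) and Tonelli's theorem,
\[
\int_0^\infty\rho\Lambda'\,ds=\frac1r\|u\|_r^r-\frac\omega p\|u\|_p^p,
\]
and this integral converges absolutely. Hence
\begin{equation}\label{Jlow}
J(u)\geq\int_0^\infty\Big(d\,\frac\rho s\,e^{(s\zeta'-\zeta)/d}-\rho\Lambda'\Big)ds.
\end{equation}
In the model case equality holds, and the integrand is $\rho_0/s+\rho_0'$. So
\begin{equation}\label{JQ}
J(Q)=S:=\int_0^\infty\frac{\rho_0}s\,ds\in(0,\infty).
\end{equation}

\medskip
\noindent\emph{Transport in the scale variable.} We claim that
\begin{equation}\label{mp}
\max_{\lambda>0}J(\lambda u)\geq S.
\end{equation}
We have $\int_0^\infty\rho\,ds=\int z(\xi)^p\,d\mu=\int a(\chi(u))^pu^p\,d\mu$, and $a\circ\chi$ is increasing. When $u$ is replaced by $\lambda u$, this quantity is finite and continuous in $\lambda$, and runs from $0$ to $\infty$. We may therefore assume that $\int\rho=\int\rho_0$, and prove that $J(u)\geq S$.

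Let $T$ be the increasing diffeomorphism of $(0,\infty)$ defined by $\int_0^s\rho=\int_0^{T(s)}\rho_0$. Then $\rho=\rho_0(T)T'$, and so
\[
\zeta=(d-1)\ln\frac Ts-\Lambda(T)+\Lambda(s)+\ln T',\qquad s\zeta'=\frac{s\rho'}\rho-(d-1)+s\Lambda'(s).
\]
We apply the inequality $e^x/s\geq(1+x+\ln(T/s))/T$ with $x=(s\zeta'-\zeta)/d$:
\[
d\,\frac\rho s\,e^{(s\zeta'-\zeta)/d}\geq\frac\rho T\Big(1+\frac{s\rho'}\rho+s\Lambda'(s)+\Lambda(T)-\Lambda(s)-\ln\frac{sT'}T\Big).
\]
By Lemma \ref{convex}, $s\Lambda'(s)+\Lambda(T)-\Lambda(s)\geq T\Lambda'(s)$. Also $-\ln(sT'/T)\geq1-sT'/T$. Therefore
\begin{equation}\label{point}
d\,\frac\rho s\,e^{(s\zeta'-\zeta)/d}-\rho\Lambda'\geq\Big(\frac{s\rho}T\Big)'+\frac\rho T.
\end{equation}
A change of variables gives $\int_0^\infty\rho/T\,ds=S$. As this is finite, $s\rho/T\to0$ along some sequence $s_j\to0$. Integrate (\ref{point}) over $[s_j,j]$, discard the positive boundary term at $j$, and let $j\to\infty$. With (\ref{Jlow}) we obtain $J(u)\geq S$, which proves (\ref{mp}).

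\medskip
\noindent\emph{Scaling.} The maximum in (\ref{mp}) equals
\[
\Big(\frac1p-\frac1r\Big)\left(\frac{\E(u)+\omega\|u\|_p^p}{\|u\|_r^p}\right)^{\frac r{r-p}}.
\]
So there is $C_0=C_0(n,p,r)>0$ such that
\begin{equation}\label{add}
\E(u)+\omega\|u\|_p^p\geq C_0\|u\|_r^p\qquad\text{for all }u\in\D.
\end{equation}
By (\ref{neh}) and (\ref{JQ}), equality holds in (\ref{add}) for $Q$ on $\R^n$.

For each $\kappa>0$, the measure $\kappa^n\mu$ and the energy $\kappa^{n-p}\E$ also satisfy $Ent(1)$. Applying (\ref{add}) to them gives
\[
\kappa^{-p(1-\theta)}\E(u)+\omega\kappa^{p\theta}\|u\|_p^p\geq C_0\|u\|_r^p.
\]
Minimizing over $\kappa$, we obtain $GN_r(1)$ with some constant $A^*=A^*(n,p,r)$ in place of $A_r$.

The Euclidean space satisfies $Ent(1)$, so $A_r\leq A^*$. For $Q$, the last inequality is an equality at $\kappa=1$, so $A_r\geq A^*$. Hence $A^*=A_r$ and $Q$ is an extremal. This proves the direct part of Theorem \ref{main} and completes the proof of Theorem \ref{ground}.

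\medskip
\noindent\emph{The converse.} For $\|u\|_p=1$, Jensen's inequality gives
\[
\int u^p\ln u^p\,d\mu\leq\frac np\ln\|u\|_r^{p/\theta}.
\]
Thus $GN_r(K)$ implies $Ent(KA_r/L)$. In $\R^n$ Jensen's inequality is strict for a Gaussian, which shows that $A_r>L$. It remains to see that $A_r\to L$ as $r\downarrow p$.

Let $q=1+r/p'\in(p,r)$, and let $A_{q,r}$ be the best Euclidean constant in
\[
\|u\|_r^{p/\vartheta}\leq A_{q,r}\|\nabla u\|_p^p\|u\|_q^{p(1-\vartheta)/\vartheta},
\]
where $\vartheta$ is fixed by scaling. Del Pino and Dolbeault computed $A_{q,r}$ and showed that it tends to $L$ as $r\downarrow p$; see \cite{DD2} for $p<n$ and \cite{DD1} for $p=2$. Interpolating $\|u\|_q$ between $\|u\|_p$ and $\|u\|_r$, as in \cite[Section 2.1]{CM2}, gives $A_r\leq A_{q,r}$. The proof of Theorem \ref{main} is complete. \qed

\section{Geometric consequences and second best constants}\label{cons}

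We begin with Theorem \ref{geom}, so that $p=2$. For a function $b$ on an $n$-manifold and a number $\nu$, consider the inequality
\begin{equation}\label{lsi}
\int u^2\ln u^2\,dv+\nu+n+\frac n2\ln(4\pi\kappa)\leq4\kappa\int\big(|\nabla u|^2+b\,u^2\big)dv,
\end{equation}
required for all $\kappa>0$ and all compactly supported Lipschitz $u$ with $\|u\|_2=1$. If $b\geq0$, then $\E(u)=\int(|\nabla u|^2+bu^2)\,dv$ is a $2$-energy. The optimal choice $\kappa=n/(8\E(u))$ shows that (\ref{lsi}) is then equivalent to $Ent(e^{-2\nu/n})$.

Brendle \cite{Br2} proved that, for every closed $n$-dimensional submanifold $\Sigma\subset\R^N$ and every smooth positive $f$ with $\int_\Sigma f\,dv=1$,
\[
\int_\Sigma f\ln f\,dv+n+\frac n2\ln(4\pi)\leq\int_\Sigma\Big(\frac{|\nabla f|^2}f+|H|^2f\Big)dv.
\]
Apply this to the dilates of $\Sigma$ and to positive approximations of $u^2$. The result is (\ref{lsi}) with $\nu=0$ and $b=|H|^2/4$.

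If $\Sigma$ is not closed, take a smooth compact domain containing the support of $u$ in its interior. The inclusion of a neighbourhood of the support extends to an embedding of the double of this domain into a Euclidean space of larger dimension. So (\ref{lsi}) holds in this case too.

Theorem \ref{main}, applied to $|u|$, now gives (a). Concentrating a Euclidean test function at a point of $\Sigma$ shows that $A_r$ cannot be lowered.

By definition, $\nu(g)$ is the largest $\nu$ for which (\ref{lsi}) holds with $b=R/4$. The inequality persists when $R$ is replaced by $R_+$, so Theorem \ref{main} gives the inequality in (b). When $R\geq0$, the converse part of Theorem \ref{main} gives the optimality of the factor. Finally, $\nu$ is nondecreasing along Ricci flows on closed manifolds \cite{Pe}, and on a Ricci shrinker it equals the entropy of the soliton \cite[Theorem 1.1]{LW}. This proves Theorem \ref{geom}. \qed

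\medskip
We now prove Theorem \ref{compact}. For each $b\geq0$, the functional
\[
\E_b(u)=\big(\|\nabla_gu\|_p^\tau+b\|u\|_p^\tau\big)^{p/\tau}
\]
is a $p$-energy.

First, $b_{ent}$ is finite. Since $\|\nabla_gu\|_p^p+b\|u\|_p^p\leq(\|\nabla_gu\|_p^\tau+b^{\tau/p}\|u\|_p^\tau)^{p/\tau}$, it is enough to consider $\tau=p$. For $p<n$, finiteness is then the theorem of Ceccon and Montenegro \cite[Theorem 1.2]{CM2}. For $p=2$, which includes the remaining case $p=n=2$, embed $M$ isometrically by Nash's theorem. Inequality (\ref{lsi}) with $\nu=0$ and $b=|H|^2/4$ gives $b_{ent}\leq\frac14\max_M|H|^2$.

Theorem \ref{main}, applied to $\E_{b_{ent}}$, shows that $b(r)\leq b_{ent}$ for every $r$. This also yields the stated bound on $B_{opt}$.

Conversely, let $b>\liminf_{r\downarrow p}b(r)$. Then $\E_b$ satisfies $GN_r(1)$ along a sequence $r\downarrow p$, and hence satisfies $Ent(1)$. So $b_{ent}\leq b$, and we conclude that
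\[
b_{ent}\leq\liminf_{r\downarrow p}b(r)\leq\sup_{p<r<p^*}b(r)\leq b_{ent}.
\]
This proves Theorem \ref{compact}. \qed

\begin{thebibliography}{99}

\bibitem{AC} M. T. Alves, J. Ceccon, Sharp $L^p$-Moser inequality on Riemannian manifolds, arXiv preprint, August 2014.

\bibitem{BCL} D. Bakry, D. Concordet, M. Ledoux, Optimal heat kernel bounds under logarithmic Sobolev inequalities, ESAIM Probab. Stat. 1 (1997).

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise, Indiana Univ. Math. J. 44 (1995).

\bibitem{Be} W. Beckner, Estimates on Moser embedding, Potential Anal. 20 (2004).

\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{BL} S. Bobkov, M. Ledoux, From Brunn--Minkowski to sharp Sobolev inequalities, Ann. Mat. Pura Appl. 187 (2008).

\bibitem{Bo} L. Bondesson, Generalized Gamma Convolutions and Related Classes of Distributions and Densities, Lecture Notes in Statistics 76, Springer, 1992.

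\bibitem{Br1} S. Brendle, The isoperimetric inequality for a minimal submanifold in Euclidean space, J. Amer. Math. Soc. 34 (2021).

\bibitem{Br2} S. Brendle, The logarithmic Sobolev inequality for a submanifold in Euclidean space, Comm. Pure Appl. Math. 75 (2022).

\bibitem{Bro} C. Brouttelande, The best-constant problem for a family of Gagliardo--Nirenberg inequalities on a compact Riemannian manifold, Proc. Edinb. Math. Soc. 46 (2003).

\bibitem{CaMe} J. S. Case, D. Mengesha, The sharp $L^2$-Michael--Simon inequality, arXiv:2610.12309.

\bibitem{CM1} J. Ceccon, M. Montenegro, Optimal $L^p$-Riemannian Gagliardo--Nirenberg inequalities, Math. Z. 258 (2008).

\bibitem{CM2} J. Ceccon, M. Montenegro, Sharp $L^p$-entropy inequalities on manifolds, arXiv:1307.7115.

\bibitem{Pl} Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction, arXiv:2612.16302.

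\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, Adv. Math. 182 (2004).

\bibitem{DD1} M. Del Pino, J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions, J. Math. Pures Appl. 81 (2002).

\bibitem{DD2} M. Del Pino, J. Dolbeault, The optimal Euclidean $L^p$-Sobolev logarithmic inequality, J. Funct. Anal. 197 (2003).

\bibitem{Ge} I. Gentil, The general optimal $L^p$-Euclidean logarithmic Sobolev inequality by Hamilton--Jacobi equations, J. Funct. Anal. 202 (2003).

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{LW} Yu Li, B. Wang, Heat kernel on Ricci shrinkers, arXiv:1901.05691.

\bibitem{LWZ} Yuxiang Li, Y. Wu, J. Zhou, The sharp isoperimetric inequality for minimal surfaces in arbitrary codimension, arXiv:2612.22244.

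\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964).

\bibitem{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem{SSV} R. Schilling, R. Song, Z. Vondra\v{c}ek, Bernstein Functions: Theory and Applications, 2nd ed., De Gruyter, 2012.

\bibitem{ST} J. Serrin, M. Tang, Uniqueness of ground states for quasilinear elliptic equations, Indiana Univ. Math. J. 49 (2000).

\bibitem{We} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983).

\bibitem{XZ} Z.-F. Xu, Z.-N. Zhu, Sharp Sobolev inequalities on minimal immersions via optimal transport, arXiv:2610.13052.

\bibitem{Ye} R. Ye, The logarithmic Sobolev inequality along the Ricci flow, arXiv:0707.2424.

\end{thebibliography}

\end{document}
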